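\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\LZ}{\mathtt{LZ77}}
\newcommand{\GS}{\mathtt{GS}}
\newcommand{\Comp}{\mathtt{Comp}}
\newcommand{\Priv}{\mathtt{PrivateLZ}}
\newcommand{\Stab}{\mathtt{StableLZ}}
\newcommand{\Ham}{\mathtt{Ham}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Differentially Private Compression\\ at the Rate of LZ77}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Differentially Private Compression at the Rate of LZ77}
\institute{}
\maketitle

\begin{abstract}
The length of a compressed file survives encryption and can reveal secrets inside the file. Blocki, Lee, and Yepes-Garcia (TCC 2025) make this length differentially private by adding padding proportional to the global sensitivity of the compressor. For LZ77 on inputs of length $n$, they show that the sensitivity is $\widetilde\Theta(n^{2/3})$ bits. They also give a compressor with sensitivity $\cO(\log n)$, but it takes exponential time.

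We show that efficient private compression at the rate of LZ77 needs only polylogarithmic overhead. Our first scheme is $(\epsilon,\delta)$-differentially private and lossless. Its output is always at most $\poly(\log n,\epsilon^{-1},\log\delta^{-1})$ bits longer than that of LZ77, and it runs in time $n\cdot\poly(\log n,\epsilon^{-1},\log\delta^{-1})$. Our second scheme is deterministic, runs in polynomial time, is at most $\cO(\log n)$ bits longer than LZ77, and has global sensitivity $\cO(\log^5 n)$. Both schemes also come within a factor $1+\eta$ of a succinct encoding of the LZ77 parse, for any $\eta>0$ and up to such additive terms. They work by giving LZ77 a small side dictionary that repairs the damage done by an edit, without knowing where the edit is. Finally, we show that the padding needed by the second scheme is optimal up to a polylogarithmic factor, and that, assuming one-way functions, no efficient low-sensitivity compressor can compete with all efficient compressors.
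\end{abstract}

\section{Introduction}

Messages are often compressed before they are encrypted. An eavesdropper then learns the compressed length, which depends on the content of the message. The CRIME and BREACH attacks \cite{CRIME,BREACH} use this channel to recover authentication secrets.

Blocki, Lee, and Yepes-Garcia \cite{BLY25} proposed to require that the length be differentially private \cite{DMNS06} with respect to changing one character of the message. They showed that random padding achieves this for any compressor, at a cost proportional to its global sensitivity. For LZ77 \cite{ZL77} with an unbounded window, they placed the sensitivity between $\Omega(n^{2/3}\log^{1/3}n)$ and $\cO(n^{2/3}\log n)$ bits. On a repetitive file, padding of this size can be far longer than the compressed file.

A cleverer way of padding LZ77 cannot remove the loss. Let $w,w'$ be the pair from their lower bound, with $w'$ the less compressible string. A scheme that pads LZ77 never outputs fewer than $|\LZ(w')|$ bits on $w'$. If it is $(\epsilon,\delta)$-private, it therefore outputs at least that many bits on $w$ with probability at least $1-\delta$. To approach the LZ77 length on $w$, a private scheme must compress $w'$ substantially \emph{better} than LZ77 does. A variant of Kolmogorov compression does so and has sensitivity $\cO(\log n)$, but it takes exponential time \cite{BLY25}. This leaves the following question:

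\begin{quote}
\emph{Can an efficient compression scheme be differentially private and still compress every file essentially as well as LZ77?}
\end{quote}

\paragraph*{Notations.}
Inputs are strings $w\in\Sigma^n$, where $n\ge2$ is public and $\sigma=|\Sigma|$ satisfies $2\le\sigma\le n^{\cO(1)}$. We write $[n]=\{1,\dots,n\}$ and let $w[p..q]$ be the substring at the interval of positions $[p,q]$. We write $w\sim w'$ if the Hamming distance $\Ham(w,w')$ is one. All $\log$'s are binary. Put $h=\lceil\log n\rceil$ and $L=h+1$. The \emph{level} of a nonempty string $x$ is $\lev(x)=\lceil\log|x|\rceil$, so substrings of $w$ have levels $0,\dots,h$. The parameters $\eta,\epsilon,\delta$ lie in $(0,1]$, and
\[
\lambda=\epsilon^{-1}\ln(8/\delta).
\]

\subsection{Our Contributions}

We answer the question affirmatively. As in \cite{BLY25}, $|\LZ(w)|$ charges $2\lceil\log n\rceil+\lceil\log\sigma\rceil$ bits per block. Our bounds hold against LZ77 with any window size, with or without self-referencing.

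\begin{theorem}[informal]
There are lossless compression schemes with the following guarantees on every input $w\in\Sigma^n$.
\begin{enumerate}
\item $\Priv$ is $(\epsilon,\delta)$-differentially private, runs in time $n\cdot\poly(\log n,\lambda)$, and always outputs at most $|\LZ(w)|+\poly(\log n,\lambda)$ bits.
\item $\Stab$ is deterministic, runs in polynomial time, outputs at most $|\LZ(w)|+\cO(\log n)$ bits, and has global sensitivity $\cO(\log^5n)$.
\end{enumerate}
(See Theorems~\ref{thm:private} and~\ref{thm:stable}, with $\eta=1/\log(n\sigma)$ and Equation~\eqref{eq:compare}.)
\end{theorem}

The formal theorems are stronger. They compare with a succinct encoding of the optimal LZ77 parse and lose a factor $1+\eta$, for any chosen $\eta$. The statements above follow because the succinct encoding saves enough bits on block lengths to absorb this factor.

\subsubsection{Private Compression in Near-Linear Time.}
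An edit at position $j$ hurts LZ77 through the blocks whose sources contain $j$. All of these blocks are substrings of the old text around $j$, so one extra reference string would repair them all. The encoder knows neither $j$ nor this string. However, if many blocks are damaged, the string can be reassembled from the blocks themselves, by joining the left half of one to the right half of another. We sample such recombinations from a distribution that barely changes under an edit. Our main lemma shows that, \emph{for every possible edit}, a very sparse sample repairs all but polylogarithmically many damaged blocks in expectation. This makes the expected compressed size stable enough to be released privately. See Section~\ref{sec:private}.

\subsubsection{An Efficient Compressor with Polylogarithmic Sensitivity.}
The second scheme chooses its reference strings with a linear program. The optimum is at most the number of LZ77 blocks and changes by only a polylogarithmic amount under an edit. Rounding loses a factor $1+\eta$. The transform of \cite{BLY25} then gives a private scheme whose expected padding is linear in $\lambda$. See Section~\ref{sec:stable}.

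\subsubsection{Limits of Private Compression.}
In the usual parameter range, an additive overhead of $\Omega(\lambda\log n)$ bits is unavoidable. Moreover, if one-way functions exist, some efficient compressor cannot be matched by any efficient compressor of low sensitivity. Thus our second result cannot come from a transformation that applies to all compressors. See Section~\ref{sec:limits}.

\medskip
Our results are asymptotic, and the polylogarithmic terms are too large for practical use. Like \cite{BLY25}, we consider substitutions, protect only the output length, and charge LZ77 for absolute pointers.

\subsection{Related Work}

The closest work is \cite{BLY25}, whose definitions we use. Blocki and Lee \cite{BL26} extend the analysis of LZ77 to consecutive edits. Earlier defenses against length leakage include separating the secrets or fixing the dictionary \cite{ASB15}, and Gaussian padding \cite{Deg21}.

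Akagi, Funakoshi, and Inenaga \cite{AFI23} studied the sensitivity of many compressors and showed that one edit can double the number $z$ of LZ77 blocks. Fujie et al.\ \cite{FSNI25} showed that the largest additive increase is $\Theta(n^{2/3})$ blocks. For $k$ substitutions, Bathie et al.\ \cite{BHLZ26} proved the bound $3z+4k$. Inenaga \cite{Ine26} sharpened it to the tight bound $3z+3k-6$ for $k\ge2$. These works analyze existing compressors, whereas we design new ones.

Counts of distinct substrings have low sensitivity \cite{AFI23} and approximate $z$ within a logarithmic factor \cite{RRRS13,KNP23}. Padding LZ77 up to such an estimate already gives polylogarithmic sensitivity, but can multiply the output length by $\Theta(\log n)$. We know of no earlier efficient scheme of polylogarithmic sensitivity that is within a constant factor of LZ77. Our Lemma~\ref{lem:novelty} adapts the counting argument behind these estimates.

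We borrow several other ideas. Copying from a reference string is the basis of relative Lempel--Ziv compression \cite{KPZ10}, and covering substrings by marked positions is the idea of string attractors \cite{KP18}. Linear programs serve as low-sensitivity proxies in node-private graph analysis \cite{KNRS13}. Our release step is in the spirit of smooth sensitivity \cite{NRS07} and of its use for approximation algorithms \cite{BGMZ23,Tet24}. Choosing a distance scale uniformly at random is familiar from Kleinberg's small-world model \cite{Kle00}.

\section{Preliminaries}

A compression scheme maps $\Sigma^n$ to bit strings, possibly at random. It is \emph{lossless} if the decoder always recovers the input.

\begin{definition}[\cite{BLY25}]
The \emph{global sensitivity} of a deterministic scheme $\Comp$ is $\GS_\Comp=\max_{w\sim w'}\bigl||\Comp(w)|-|\Comp(w')|\bigr|$. A randomized scheme $A$ is \emph{$(\epsilon,\delta)$-differentially private} if, for all $w\sim w'$ and $S\subseteq\mathbb N$,
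\[
\Pr[|A(w)|\in S]\le e^\epsilon\Pr[|A(w')|\in S]+\delta.
\]
\end{definition}

We assume exact sampling from the distributions we use. Recall that adding Laplace noise $\Lap(\beta/\epsilon)$ to two reals at distance at most $\beta$ gives densities within a factor $e^\epsilon$ of each other \cite{DMNS06}.

\paragraph*{Leftmost Intervals and LZ77.}
An interval $[p,q]$ is \emph{leftmost} in $w$ if $w[p..q]$ has no occurrence starting before $p$. Distinct leftmost intervals spell distinct strings, and an interval containing a leftmost interval is leftmost. Let $z(w)$ be the minimum size of a set of positions that meets every leftmost interval. Then:
\begin{enumerate}
\item[(P1)] At most $m\,z(w)$ intervals of length $m$ are leftmost.
\item[(P2)] If $w\sim w'$, at most $m$ strings of length $m$ occur in $w[1..t]$ but not in $w'[1..t]$, since each such occurrence contains the edited position.
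\end{enumerate}
An LZ77 block is a copy of earlier text followed by one explicit character. No leftmost interval fits inside a copied part, so the explicit characters meet every leftmost interval. Hence LZ77 has at least $z(w)$ blocks.

\paragraph*{The Benchmark.}
Let $\Phi(0)=0$ and, for real $m>0$,
\[
\Phi(m)=m\bigl(\log(n\sigma)+\log(1+n/m)+8\bigr).
\]
This is the cost of $m$ pointers, $m$ characters, and $m$ lengths whose sum is at most $n$. The function is increasing and concave. It is therefore subadditive, and $\Phi(am)\le a\Phi(m)$ for $a\ge1$. Also $\Phi(m)=\cO(m\log n)$ for $m\ge1$.

Write $z=z(w)$ and take $\eta=1/\log(n\sigma)$. Then $\eta\Phi(z)\le6z$ and $\Phi(z)\le z(2\log n+\log\sigma+9-\log z)$. Consequently,
\begin{equation}\label{eq:compare}
(1+\eta)\Phi(z)\le|\LZ(w)|+z(15-\log z)\le|\LZ(w)|+\cO(1).
\end{equation}

\section{LZ77 with a Side Dictionary}\label{sec:format}

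Both schemes use the same format. The decoder maintains a list of extra strings, each of which becomes available once a given prefix of $w$ has been decoded.

\begin{definition}[Dictionary, Parse]
A \emph{dictionary} $\cD$ is a list of \emph{entries} $(D,t)$, where $D$ is a string of length between $1$ and $2n$, and $t\in\{0,\dots,n\}$ is its \emph{time}. An interval $[p,q]$ is \emph{copyable} if it is not leftmost in $w$, or if $w[p..q]$ is a substring of $D$ for an entry $(D,t)$ with $t<p$. A set $\Gamma\subseteq[n]$ is a \emph{parse} if every \emph{gap}, meaning every maximal interval of $[n]\setminus\Gamma$, is copyable.
\end{definition}

Subintervals of copyable intervals are copyable. Hence a smallest parse is found greedily: take the longest copyable interval, possibly empty, put the next position in $\Gamma$, and repeat. With the empty dictionary, a smallest parse has size $z(w)$.

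The dictionary must be transmitted too. We list its entries by nondecreasing time and write each entry $(D,t)$ as a concatenation of \emph{pieces}. A piece is one of the following:
\begin{itemize}
\item a single character;
\item a substring of $w[1..t]$ or of an earlier entry in the list;
\item a string with an occurrence in $D$ that starts before the piece does.
\end{itemize}

\begin{definition}[Code]
A \emph{code} for $w$ consists of a dictionary written in pieces, a set of \emph{marked} entries of total length at most $4n$, and a parse $\Gamma$ with respect to the marked entries. Its \emph{cost} is $|\Gamma|+c_0\cdot(\text{number of pieces})$, where $c_0\ge1$ is the constant in the next lemma.
\end{definition}

\begin{lemma}\label{lem:encode}
For a suitable absolute constant $c_0$, a code of cost $m\le2n$ can be written in at most $\Phi(m+c_0)$ bits. From these bits, $w$ can be decoded in time near-linear in $n$ plus the total length of the entries.
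\end{lemma}

The proof is routine and appears in Appendix~\ref{app:missing}. For a real $M\ge m$, \emph{padding the code to budget $M$} means appending a $0$ and then $1$'s until the length is exactly $\lceil\Phi(M+c_0)\rceil+1$.\footnote{Any efficiently computable integer upper bound on $\Phi(M+c_0)$ with constant additive error can replace the ceiling.} The padding can be removed unambiguously, and the final length depends only on $M$.

\section{Private Compression in Near-Linear Time}\label{sec:private}

\begin{theorem}\label{thm:private}
For all $\eta,\epsilon,\delta\in(0,1]$ there is a lossless $(\epsilon,\delta)$-differentially private compression scheme $\Priv$ such that, for every $w\in\Sigma^n$ and with probability one,
\[
|\Priv(w)|\le(1+\eta)\Phi(z(w))+\cO(\lambda^4\eta^{-7}\log^{13}n).
\]
Encoding and decoding take time $n\cdot\poly(\log n,\lambda,1/\eta)$.
\end{theorem}

\subsection{Measuring the Novelty of a String}

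We need a stable way to certify that an entry has few pieces. For a string $U$ of length at most $n$, define its \emph{novelty} at time $t$ by
\[
\nu_w(U,t)=\sum_{i=0}^h2^{-i}\,\bigl|\{x: |x|=2^i,\ x\text{ occurs in }U\text{ but not in }w[1..t]\}\bigr|.
\]
Novelty is zero if $U$ occurs in $w[1..t]$, and it cannot increase when $U$ is replaced by a substring. Let $N(w)=\nu_w(w,0)$.

\begin{lemma}\label{lem:novelty}
\begin{enumerate}
\item[(a)] If $w\sim w'$, then $|\nu_w(U,t)-\nu_{w'}(U,t)|\le L$ and $|N(w)-N(w')|\le L$.
\item[(b)] As part of an entry with time $t$, the string $U$ can be written with at most $12\nu_w(U,t)+18L$ pieces.
\item[(c)] $N(w)\le L\,z(w)$ and $z(w)\le6N(w)+9L$.
\end{enumerate}
\end{lemma}

The proof is a counting argument and is given in Appendix~\ref{app:missing}.

\subsection{Sampling a Dictionary}

Fix a level $k$ and write $\ell=2^k$. Suppose $\ell\le c\le n-\ell$ and the \emph{window} $[c-\ell+1,c+\ell]$ is leftmost in $w$. We then call the triple
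\[
y=(P_y,Q_y,t_y)=\bigl(w[c-\ell+1..c],\ w[c+1..c+\ell],\ c-\ell\bigr)
\]
a \emph{witness} with center $c$. Let $Y_k(w)$ be the set of level-$k$ witnesses. By (P1),
\begin{equation}\label{eq:witnesses}
|Y_k(w)|\le\min\{n,\,2\ell z(w)\}.
\end{equation}
We order triples in three ways. Order~1 is lexicographic in the reverse of $P_y$, order~2 is lexicographic in $Q_y$, and order~3 is by $t_y$. Ties are broken by a fixed total order on all triples.

\begin{definition}[Batch]
Let $\rho\in(0,1]$. A \emph{batch} for $w$ is the following random set of triples, called \emph{candidates}. For each level $k\le h$, each $y\in Y_k(w)$ is \emph{active} with probability $\rho/2^k$. For each order $d\in\{1,2,3\}$, an active $y$ picks a uniform \emph{scale} $i\in\{0,\dots,h\}$ and then a uniform offset in $\{-2^i,\dots,2^i\}$. Its \emph{partner} $y_d$ is the element of $Y_k(w)$ at that offset from $y$ in order $d$. If all three partners exist, $y$ contributes the candidate $(P_{y_1},Q_{y_2},t_{y_3})$. All choices are independent.
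\end{definition}

\begin{lemma}\label{lem:tv}
If $w\sim w'$, the distributions of their batches have total variation distance at most $32\rho L$.
\end{lemma}

\begin{proof}
Fix a level. If $y\in Y_k(w)\setminus Y_k(w')$, then either its window contains the edited position $j$, or $P_yQ_y$ has an earlier occurrence in $w'$ that contains $j$. Distinct witnesses spell distinct strings, so each case accounts for at most $2\ell$ witnesses. By symmetry, $Y_k(w)$ and $Y_k(w')$ differ by at most $8\ell$ insertions and deletions.

The sampling procedure makes sense for any finite set $Y$ of triples. We show that inserting one triple $y^*$ changes its output distribution by at most $4\rho/\ell$. Extend each order by dummy elements at both ends, which stand for missing partners. Give each $y\in Y$ the same activity and scales in both experiments.

Fix an order and a scale $i$. The partner of $y$ is uniform among $2^{i+1}+1$ consecutive elements. The insertion changes this set for at most $2^{i+1}$ elements $y$, and then exchanges just one of its members. So the partners can be coupled in such a way that the probabilities of disagreement, summed over $y$, total at most $1$. Including the activation probability, the three orders contribute at most $3\rho/\ell$. The event that $y^*$ is active contributes $\rho/\ell$.

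Summing over $8\ell$ changes and $L$ levels proves the lemma.\qed
\end{proof}

A candidate may be expensive to transmit, so we trim it. Let $\cS$ be any set of candidates, not necessarily drawn from $w$, and let $\kappa\ge0$. For $(P,Q,t)\in\cS$, let $P'$ be the longest suffix of $P$ with $\nu_w(P',t)\le\kappa$. Let $Q'$ be the longest prefix of $Q$ with $\nu_w(Q',t)\le\kappa$. The dictionary $\cD_w(\cS,\kappa)$ consists of the entries $(P'Q',t)$ with $P'Q'$ nonempty. Let $F_w(\cS,\kappa)$ be the size of a smallest parse of $w$ with this dictionary. Note that $0\le F_w(\cS,\kappa)\le z(w)$.

\subsection{Repairing Broken Gaps}

The next lemma is the core of the analysis. One more batch and slightly less trimming undo almost all the damage of an edit. The batch is drawn from the edited string alone.

\begin{lemma}\label{lem:repair}
Let $w\sim w'$, let $\cS$ be a fixed set of candidates, and let $\kappa\ge0$. If $\cB$ is a batch for $w'$, then
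\[
\E\,F_{w'}(\cS\cup\cB,\kappa+L)\le F_w(\cS,\kappa)+\Delta,\qquad\text{where }\Delta=520L^7/\rho.
\]
\end{lemma}

\begin{proof}
Let $j$ be the edited position and put $\cD'=\cD_{w'}(\cS\cup\cB,\kappa+L)$. Take a smallest parse of $w$ with $\cD_w(\cS,\kappa)$ and add $j$ to it. Each gap now spells the same string in $w$ and $w'$.

Call a gap \emph{broken} if it is leftmost in $w'$ but not in $w$. By Lemma~\ref{lem:novelty}(a), every entry of $\cD_w(\cS,\kappa)$ is a substring of an entry of $\cD'$ with the same time. So every unbroken gap is copyable for $w'$ with $\cD'$.

For each broken gap $x=[p,q]$, fix an earlier occurrence $[s,s']$ in $w$, its \emph{source}. The source contains $j$, and hence $p>j$. Adding the position $p+j-s$ to the parse splits $x$ into parts whose earlier occurrences avoid $j$. These parts are copyable in $w'$. It therefore suffices to bound the expected number of broken gaps that are not copyable for $w'$ with $\cD'$.

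Fix a level $k$ and consider the broken gaps with $\ell/2<|x|\le\ell$, where $\ell=2^k$. They are disjoint and start after $j$. Thus at most four have $p\le j+2\ell$, and at most two have $q>n-\ell$. We set these aside and consider the rest.

\smallskip\noindent\emph{Each gap supplies many witnesses.}
For every $b\in[s,s']$, let $c=p+b-s$ be the corresponding position of $x$. The window with center $c$ lies in $[n]$ and contains $x$, so it is leftmost in $w'$. It gives a witness $y(x,b)\in Y_k(w')$. Different pairs $(x,b)$ have different centers, and so give different witnesses. Define
\begin{align*}
I_1(x,b)&=\{y\in Y_k(w'): P_y\text{ ends with }w[s..b]\},\\
I_2(x,b)&=\{y\in Y_k(w'): Q_y\text{ begins with }w[b+1..s']\},\\
I_3(x,b)&=\{y\in Y_k(w'): j+\ell\le t_y<p\}.
\end{align*}
We use three properties of these sets.
\begin{enumerate}
\item $I_d(x,b)$ is an interval of order $d$ and contains $y(x,b)$. For $d=3$, note that $c-\ell\ge p-\ell>j+\ell$ and $c-\ell\le q-\ell<p$.
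\item For fixed $b$ and $d$, any two of the sets $I_d(x,b)$ are nested. Indeed, the strings $w[s..b]$ are suffixes of $w[1..b]$, the strings $w[b+1..s']$ are prefixes of $w[b+1..n]$, and the time ranges have the same left end.
\item If some active witness has partners $y_d\in I_d(x,b)$ for $d=1,2,3$, then $x$ is copyable for $w'$ with $\cD'$. To see this, put $t=t_{y_3}$. Since $s'<j+\ell\le t$, both $w[s..b]$ and $w[b+1..s']$ occur in $w[1..t]$. Their novelty for $w'$ at time $t$ is at most $L$, so both survive trimming. The resulting entry contains $w[s..s']=w'[p..q]$ and has time $t<p$.
\end{enumerate}

\noindent\emph{Similar gaps repair each other.}
Define the \emph{class} of $(x,b)$ as $(b,i_1,i_2,i_3)$, where $i_d=\lceil\log|I_d(x,b)|\rceil$. Since $|b-j|<\ell$, there are at most $2\ell L^3$ classes. Let $m(x,b)$ be the number of pairs in the class of $(x,b)$.

Suppose $(x',b)$ is in the same class as $(x,b)$. By properties 1 and 2, the witness $y(x',b)$ and all of $I_d(x,b)$ lie in an interval of order $d$ with at most $2^{i_d}$ elements. If $y(x',b)$ is active, its $d$th partner therefore lands in $I_d(x,b)$ with probability at least
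\[
\frac1L\cdot\frac{|I_d(x,b)|}{2^{i_d+1}+1}\ge\frac1{4L}.
\]
By property 3, $y(x',b)$ makes $x$ copyable with probability at least $\pi=\rho/(64\ell L^3)$.

As $b$ ranges over the source of $x$, we obtain $\mu(x)=\sum_bm(x,b)$ distinct such witnesses, and their choices are independent. By Cauchy--Schwarz, $\mu(x)\sum_b1/m(x,b)\ge|x|^2>\ell^2/4$. Hence
\[
\Pr[x\text{ is not copyable}]\le e^{-\pi\mu(x)}\le\frac1{\pi\mu(x)}\le\frac4{\pi\ell^2}\sum_b\frac1{m(x,b)}.
\]
Now sum over $x$. Each nonempty class contributes exactly $1$ to $\sum_{x,b}1/m(x,b)$. So the expected number of these gaps that are not copyable is at most
\[
\frac4{\pi\ell^2}\cdot2\ell L^3=\frac{512L^6}{\rho}.
\]
Counting position $j$, the gaps set aside, and all $L$ levels, we add at most $1+L(6+512L^6/\rho)\le\Delta$ positions in expectation.\qed
\end{proof}

\subsection{Releasing the Length}

Lemma~\ref{lem:repair} compares $r$ batches for $w$ with $r+1$ batches for $w'$. We remove this asymmetry by choosing $r$ at random. Set
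\[
\beta=\frac\eta\lambda,\qquad K=\Bigl\lceil\frac{48L}{\eta\beta}\Bigr\rceil,\qquad
\rho=\frac1{72c_0K^3L^2},\qquad B=\frac{\Delta+4}\beta.
\]
Let $\cS_r(w)$ be the union of $r$ independent batches for $w$, and define
\[
G_r(w)=\E\,F_w(\cS_r(w),rL),\qquad G(w)=\frac1K\sum_{r=0}^{K-1}G_r(w).
\]

\begin{lemma}\label{lem:G}
If $w\sim w'$, then $G(w')\le G(w)+2z(w')/K+\Delta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:repair} with $\kappa=rL$ and average over $\cS=\cS_r(w)$. Then replace $\cS_r(w)$ by $\cS_r(w')$ on the left. By Lemma~\ref{lem:tv}, these two sets have total variation distance at most $32\rho Lr\le1/K$ for $r\le K$. Since $F_{w'}$ takes values in $[0,z(w')]$,
\[
G_{r+1}(w')\le G_r(w)+z(w')/K+\Delta.
\]
Sum this over $r=0,\dots,K-2$, add $G_0(w')=z(w')$, and divide by $K$.\qed
\end{proof}

A \emph{trial} produces a code for $w$ as follows. Pick $r$ uniformly from $\{0,\dots,K-1\}$ and draw $\cS_r(w)$. If the candidates have total length at most $n$, build $\cD_w(\cS_r(w),rL)$, write it in pieces by Lemma~\ref{lem:novelty}(b), mark all entries, and compute a smallest parse. If the candidates are too long, or the cost of this code exceeds $z(w)$, use the empty dictionary instead. Let $X\le z(w)$ be the cost of the resulting code.

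\begin{lemma}\label{lem:trial}
$G(w)\le\E X\le G(w)+2z(w)/K$.
\end{lemma}

\begin{proof}
We always have $X\ge F_w(\cS_r(w),rL)$, which gives the first inequality. By \eqref{eq:witnesses}, the expected number of candidates is at most $2\rho KL\,z(w)$. By Lemma~\ref{lem:novelty}(b), each entry has at most $36KL$ pieces. The pieces thus contribute at most $72c_0\rho K^2L^2z(w)=z(w)/K$ to the expected cost.

A level-$k$ candidate has length $2^{k+1}$. By \eqref{eq:witnesses}, the expected total length is at most $2\rho KLn\le n/K$. By Markov's inequality, the candidates are too long with probability at most $1/K$. This event contributes at most another $z(w)/K$.\qed
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{The scheme $\Priv(w)$.}
\begin{enumerate}
\item Run $\lceil K^2\ln(16/\delta)\rceil$ independent trials. Let $\bar X$ be their average cost.
\item Set $V=\bar X+\eta N(w)/L+B$.
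\item Draw $Z\sim\Lap(\beta/\epsilon)$, and let $\xi$ be the point of $[-\eta,\eta]$ closest to $Z$.
\item Output the cheapest code found, padded to budget $M=Ve^{\eta+\xi}$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[of Theorem~\ref{thm:private}]
The cheapest code has cost at most $\bar X\le M$, so the scheme is well defined and lossless.

\smallskip\noindent\emph{Privacy.}
Call a run on $w$ \emph{good} if $|\bar X-G(w)|\le3z(w)/K$. By Lemma~\ref{lem:trial} and Hoeffding's inequality, a run is good with probability at least $1-\delta/8$.

Let $w\sim w'$, and let $V,V'$ come from any good runs on $w,w'$. Put $z^*=\max\{z(w),z(w')\}$ and $N_*=\min\{N(w),N(w')\}$. Lemma~\ref{lem:novelty} gives $z^*\le6N_*+15L$. Using Lemma~\ref{lem:G} in both directions, and then the choice of $K$ and $B$,
\begin{align*}
|V-V'|&\le\frac{8z^*}K+\Delta+\eta\le\frac{48N_*}K+\frac{120L}K+\Delta+1\\
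&\le\beta\Bigl(\frac{\eta N_*}L+B\Bigr)\le\beta\min\{V,V'\}.
\end{align*}
Thus $|\ln V-\ln V'|\le\beta$. Consider an ideal mechanism that conditions on a good run and releases $\ln V+Z$. The Laplace bound holds for every pair of good values, so it also holds for their mixtures. Hence the ideal mechanism is $(\epsilon,0)$-private.

We have $\Pr[\xi\ne Z]=e^{-\eta\epsilon/\beta}=\delta/8$. So, on each input, $\ln V+\xi$ is within total variation distance $\delta/4$ of the ideal output. It is therefore $(\epsilon,(1+e^\epsilon)\delta/4)$-private, and $(1+e^\epsilon)/4\le1$. The output length is a function of $\ln V+\xi$.

\smallskip\noindent\emph{Length and time.}
Lemma~\ref{lem:novelty}(c) gives $V\le(1+\eta)z(w)+B$, so $M\le e^{3\eta}z(w)+e^2B$. Here $B=\cO(K^3L^9/\beta)=\cO(\lambda^4\eta^{-7}L^{12})$. Run the scheme with $\eta/5$ in place of $\eta$. Since $e^{3\eta/5}\le1+\eta$, the length bound follows from the properties of $\Phi$. Each trial takes time $Kn\cdot\poly(\log n)$, as shown in Appendix~\ref{app:missing}. The transmitted dictionary has total length at most $n$, so Lemma~\ref{lem:encode} gives the decoding time.\qed
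\end{proof}

\section{A Compressor with Polylogarithmic Sensitivity}\label{sec:stable}

The bound of Lemma~\ref{lem:G} contains a term proportional to $z$. That suffices for privacy, but it does not give small global sensitivity. We now remove this term, at the price of a larger polynomial running time.

\begin{theorem}\label{thm:stable}
For every rational $\eta\in(0,1]$ there is a deterministic lossless compression scheme $\Stab$, running in time polynomial in $n$ and the bit length of $\eta$, such that for every $w\in\Sigma^n$,
\[
|\Stab(w)|\le(1+\eta)\Phi(z(w))+\cO(\log n),\qquad\GS_\Stab=\cO(\eta^{-1}\log^4n).
\]
\end{theorem}

\subsection{A Linear Program for the Dictionary}

Let $\Sub(w)$ be the set of nonempty substrings of $w$. A \emph{junction} is a pair $J=(P,Q)$ of strings. It \emph{covers} $x$ if $x=x_1x_2$ for a suffix $x_1$ of $P$ and a prefix $x_2$ of $Q$, either of which may be empty. The program has three kinds of variables, where $t\in\{0,\dots,n\}$:
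\begin{itemize}
\item $u_i\ge0$ is the extent to which position $i$ is in the parse;
\item $v_{k,J,t}\ge0$ is the extent to which $J$ is bought at time $t$ for strings of level $k$;
\item $a_t(x)\in[0,1]$, for $x\in\Sub(w)$, is the extent to which $x$ is available at time $t$.
\end{itemize}
Set $a_{-1}(x)=0$ and $C=\lceil16c_0L^2/\eta\rceil$. Let $f(w)$ be the minimum of $\|u\|_1+C\|v\|_1$ subject to
\begin{align}
a_{t-1}(x)\le a_t(x)&\le a_t(x') &&\text{if }x'\in\Sub(x),\label{lp:mono}\\
a_t(x)-a_{t-1}(x)&\le\textstyle\sum_{J\text{ covers }x}v_{\lev(x),J,t}&&\text{if $x$ does not occur in }w[1..t],\label{lp:buy}\\
\textstyle\sum_{i=p}^qu_i+a_{p-1}(w[p..q])&\ge1&&\text{if $[p,q]$ is leftmost in }w.\label{lp:cover}
\end{align}

We allow arbitrary junctions, with $v$ finitely supported. Replace $P$ by its longest suffix that occurs in $w$, and $Q$ by its longest prefix that occurs in $w$. This does not change which members of $\Sub(w)$ are covered. So $\cO(n^4)$ junctions suffice, and the program can be solved exactly in polynomial time.

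Raising $a_t(x)$ to $1$ whenever $x$ occurs in $w[1..t]$ preserves all constraints. We call the resulting solutions \emph{normalized}. Taking $a=v=0$, and letting $u$ indicate a smallest set that meets all leftmost intervals, shows that
\begin{equation}\label{eq:fz}
f(w)\le z(w).
\end{equation}

\subsection{Analyzing the Sensitivity of the Program}

\begin{lemma}\label{lem:lip}
If $w\sim w'$, then $|f(w)-f(w')|\le(C+2)L$.
\end{lemma}

\begin{proof}
Let $j$ be the edited position, and let $(u,v,a)$ be a normalized optimal solution for $w$. Extend $a$ by zero outside $\Sub(w)$, which preserves \eqref{lp:mono}. We build a solution for $w'$ by pausing level $k$ for $2^k$ steps after the edit. Define
\[
\tau_k(t)=\begin{cases}j-1&\text{if }j\le t<j+2^k,\\ t&\text{otherwise,}\end{cases}
\qquad a'_t(x)=a_{\tau_{\lev(x)}(t)}(x).
\]
To obtain $v'$, move all level-$k$ purchases at times in $[j,j+2^k)$ to time $j+2^k$. At that time and level, also buy one unit of $J^*=(w[1..j],w[j+1..n])$. To obtain $u'$, add $1$ at the positions $j$ and $j+2^i$ for $0\le i\le h$. Times and positions beyond $n$ are dropped. The objective grows by at most $CL+L+1\le(C+2)L$. By symmetry, it remains to check feasibility.

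\smallskip\noindent\emph{Constraint \eqref{lp:mono}} holds because $\tau_k(t)$ is nondecreasing in $t$ and nonincreasing in $k$.

\smallskip\noindent\emph{Constraint \eqref{lp:buy}.}
Let $x$ have level $k$ and not occur in $w'[1..t]$. We may assume $x\in\Sub(w)$, since otherwise $a'(x)$ is identically zero. For $t<j$ the constraint is inherited from $w$. For $j\le t<j+2^k$ its left side is zero. For $t\ge j+2^k$ there are two cases.

Suppose $x$ does not occur in $w[1..t]$. If $t>j+2^k$, the constraint is inherited. If $t=j+2^k$, it follows by summing the constraints for $w$ at times $j,\dots,t$.

Suppose instead that $x$ occurs in $w[1..t]$. This occurrence contains $j$, so $J^*$ covers $x$ and the occurrence ends before $j+2^k$. At $t=j+2^k$, the purchase of $J^*$ pays for any increase. At later times the increase is zero, by normalization.

\smallskip\noindent\emph{Constraint \eqref{lp:cover}.}
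Let $[p,q]$ be leftmost in $w'$ and spell a string $x$ of level $k$. We may assume that it contains none of the positions where $u$ was increased. In particular, $w[p..q]=x$.

We claim that $p\notin(j,j+2^k]$. Otherwise, for $k=0$ the interval contains $j+1$. For $k\ge1$ it has more than $2^{k-1}$ positions, and so contains $j+2^{k-1}$ or $j+2^k$. This proves the claim, and hence $a'_{p-1}(x)=a_{p-1}(x)$.

If $[p,q]$ is leftmost in $w$, the constraint is inherited. If not, $x$ has an earlier occurrence in $w$ that contains $j$. Then $p>j$, and so $p>j+2^k$. That occurrence lies within $w[1..p-1]$, and $a_{p-1}(x)=1$ by normalization.\qed
\end{proof}

\subsection{Rounding the Program}

The difficulty in rounding is that each entry must be described by strings the decoder already has. We use thresholds that increase with the level, so that shorter strings become available first.

\begin{lemma}\label{lem:round}
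A code for $w$ of cost at most $(1+\eta)f(w)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Take a normalized optimal solution. Let $\theta=\eta/(2L)$ and $\theta_k=(k+1)\theta$ for $-1\le k\le h$, so that $\theta_k\le\eta/2$. For $x\in\Sub(w)$ of level $k$, let $t^-(x)$ and $t^+(x)$ be the first times $t\ge0$ at which $a_t(x)\ge\theta_{k-1}$ and $a_t(x)\ge\theta_k$, respectively. Call $x$ \emph{early} if it does not occur in $w[1..t^+(x)]$.

\smallskip\noindent\emph{Choosing the entries.}
Say that $(k,J,t)$ \emph{serves} an early string $x$ if $\lev(x)=k$, the junction $J$ covers $x$, and $t^-(x)\le t\le t^+(x)$. Summing \eqref{lp:buy} over this range of times shows that the triples serving $x$ have total $v$-weight at least $\theta$. So $v/\theta$ is a fractional set cover of the at most $n^2$ early strings.

On a ground set of size $m$, the greedy algorithm finds a cover of size at most $1+\ln m$ times the weight of any fractional cover \cite{Lov75}. We thus obtain at most $2L\|v\|_1/\theta=4L^2\|v\|_1/\eta$ triples that serve all early strings.

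Assign each early $x$ to a chosen triple that serves it, and fix a corresponding split $x=x_1x_2$. For each triple $(k,J,t)$ that is used, let $P'$ be the longest $x_1$ and $Q'$ the longest $x_2$ among its assigned strings. Create the \emph{level-$k$ entry} $(P'Q',t)$, and note that $|P'|,|Q'|\le2^k$. We now have the following property:
\begin{itemize}
\item[$(*)$] Every early $x$ is a substring of an entry of level $\lev(x)$ whose time is at most $t^+(x)$.
\end{itemize}

\noindent\emph{Writing the entries.}
Sort the entries by time, and break ties by increasing level. A level-$0$ entry has at most two characters. For an entry $(P'Q',t)$ of level $k\ge1$, cut each of $P'$ and $Q'$ into at most two parts of length at most $2^{k-1}$.

Each part $x'$ is a substring of an assigned string $x$ with $t\ge t^-(x)$. By \eqref{lp:mono}, $a_t(x')\ge\theta_{k-1}\ge\theta_{\lev(x')}$, so $t^+(x')\le t$. If $x'$ is not early, it occurs in $w[1..t]$. If it is early, $(*)$ places it in an earlier entry of the list. Thus each entry has at most four pieces, and the pieces cost at most $16c_0L^2\|v\|_1/\eta\le C\|v\|_1$ in total.

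\smallskip\noindent\emph{Choosing the parse.}
Let $S_i=(u_1+\dots+u_i)/(1-\eta/2)$, with $S_0=0$, and let $\Gamma=\{i:\lfloor S_i\rfloor>\lfloor S_{i-1}\rfloor\}$. Then $|\Gamma|\le S_n\le(1+\eta)\|u\|_1$.

Let $[p,q]$ be a gap that is leftmost in $w$, and put $x=w[p..q]$. Since $S_q-S_{p-1}<1$, constraint \eqref{lp:cover} gives $a_{p-1}(x)>\eta/2$. Hence $t^+(x)<p$, and $x$ is early. By $(*)$, $x$ lies in an entry with time less than $p$ and length at most $2^{\lev(x)+1}<4|x|$. Mark one such entry for each leftmost gap. The gaps are disjoint, so the marked entries have total length at most $4n$.

We have obtained a code of cost at most $(1+\eta)\|u\|_1+C\|v\|_1\le(1+\eta)f(w)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:stable}]
$\Stab$ outputs the code of Lemma~\ref{lem:round}, padded to budget $(1+\eta)f(w)$. By \eqref{eq:fz}, this budget is at most $(1+\eta)z(w)\le2n$, which gives the length bound. The rounding need not be stable, because the output length depends only on $f(w)$. By Lemma~\ref{lem:lip} and subadditivity, the sensitivity is at most $\Phi(2(C+2)L)+\cO(1)=\cO(\eta^{-1}\log^4n)$.\qed
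\end{proof}

Blocki, Lee, and Yepes-Garcia \cite{BLY25} show that a compressor with sensitivity at most $\gamma$, where $\gamma\ge1$, becomes $(\epsilon,\delta)$-private after adding random padding of expected length $\cO(\lambda\gamma)$. This gives the following.

\begin{corollary}\label{cor:dp}
There is a lossless $(\epsilon,\delta)$-differentially private scheme, with expected running time polynomial in $n$, $\lambda$ and $1/\eta$, whose expected output length is at most $(1+\eta)\Phi(z(w))+\cO(\lambda\eta^{-1}\log^4n)$.
\end{corollary}

Changing $g$ arbitrary characters changes $|\Stab(w)|$ by at most $g\cdot\GS_\Stab$. A secret of $g$ characters can therefore be protected by multiplying the padding by $g$.

\section{Can One Do Better?}\label{sec:limits}

We first show that an additive term is needed even on the string $0^n$, for which $z=1$. The proof is a standard packing argument.

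\begin{proposition}\label{prop:lower}
Let $A$ be a lossless $(\epsilon,\delta)$-differentially private scheme on $\{0,1\}^n$. Let $k$ be an integer with $1\le k\le\min\{\sqrt n,\ \epsilon^{-1}\ln(\epsilon/(2\delta))\}$. Then $|A(0^n)|\ge\lfloor\frac k2\log n\rfloor$ with probability at least $1/2$.
\end{proposition}

\begin{proof}
Let $m=\lfloor\frac k2\log n\rfloor$. There are $\binom nk\ge2^m$ inputs with exactly $k$ ones, and their sets of possible outputs are disjoint. Fewer than $2^m$ bit strings are shorter than $m$. So one of these inputs never has an output shorter than $m$. Applying privacy along a path of $k$ substitutions gives
\[
\Pr[|A(0^n)|<m]\le\delta\,\frac{e^{k\epsilon}-1}{e^\epsilon-1}\le\frac{\delta e^{k\epsilon}}\epsilon\le\frac12.
\]
\qed
\end{proof}

When $\delta\le\epsilon^2/16$ and $\lambda\le\sqrt n$, the lower bound is $\Omega(\lambda\log n)$. In this range, the additive term of Corollary~\ref{cor:dp} is optimal up to a factor $\cO(\eta^{-1}\log^3n)$.

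The Kolmogorov-style compressor of \cite{BLY25} has low sensitivity and competes with \emph{every} efficient compressor. One might hope for a polynomial-time scheme with both properties. The familiar fact that pseudorandom strings cannot be compressed efficiently rules this out.

\begin{proposition}
Assume that there are one-way functions secure against polynomial-size circuits, and fix a rational $\alpha\in(0,1/2)$. There is a polynomial-time lossless compressor $\Comp_0$ with the following property. For every deterministic polynomial-time lossless compressor $\Comp$ with $\GS_\Comp\le n^{1-2\alpha}$, and all large $n$, some $w\in\{0,1\}^n$ satisfies
\[
|\Comp_0(w)|\le\lceil n^\alpha\rceil+1\qquad\text{and}\qquad|\Comp(w)|\ge n-\cO(n^{1-\alpha}).
\]
\end{proposition}

\begin{proof}
Let $s=\lceil n^\alpha\rceil$. The assumption gives a pseudorandom generator $R:\{0,1\}^s\to\{0,1\}^{n-s}$ \cite{HILL99}. Let $\Comp_0$ map each input of the form $u\circ R(u)$ to $0\circ u$, and every other input $w$ to $1\circ w$.

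By counting, at most a quarter of all $y\in\{0,1\}^{n-s}$ satisfy $|\Comp(0^s\circ y)|<n-s-2$. This condition can be tested in polynomial time. So, for large $n$, it fails for $y=R(u)$ with some seed $u$. The string $w=u\circ R(u)$ is within Hamming distance $s$ of $0^s\circ R(u)$. Hence $|\Comp(w)|\ge n-s-2-sn^{1-2\alpha}$.\qed
\end{proof}

It remains open whether an efficient compressor can match LZ77 with sensitivity $\cO(\log n)$. It is also open whether our results extend to formats with entropy-coded pointers, such as Deflate.

\appendix

\section{Missing Proofs}\label{app:missing}

\subsection{Encoding a Code}

\begin{proof}[of Lemma~\ref{lem:encode}]
Let $g=|\Gamma|$, and let $m'\le2n$ be the number of pieces. A header stores $g$ and $m'$. Each piece is specified by a constant number of flags, characters, and integers bounded by $2n$. These include the time and mark of its entry and whether the piece begins that entry. So a piece takes at most $c_0\log(n\sigma)$ bits.

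If $g\ge1$, put $b=\lfloor\log(n/g)\rfloor$ and encode the differences between consecutive elements of $\Gamma\cup\{0\}$. For each difference, write the $b$ low bits in binary and the remaining quotient in unary. This takes at most $g(b+1)+n/2^b\le g(\log(n/g)+3)$ bits.

Next write the $g$ characters at the positions of $\Gamma$. For each of the at most $g+1$ gaps, write a pointer into the concatenation of $w$ and the marked entries, using $\lceil\log5n\rceil$ bits. For large enough $c_0$, the header and one pointer fit in $c_0\log(n\sigma)$ bits. The total is at most
\[
\Phi(g)+c_0(m'+1)\log(n\sigma)\le\Phi(g+c_0m'+c_0).
\]

The decoder reads all these fields and reconstructs $w$ from left to right. Once it knows $w[1..t]$, it builds the entries with time $t$ in list order. Every character it copies is already known, both when building an entry and when filling a gap.\qed
\end{proof}

\subsection{Properties of Novelty}

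\begin{proof}[of Lemma~\ref{lem:novelty}]
By (P2), an edit changes each of the $L$ summands of $\nu$ or $N$ by at most $1$. This proves (a). By (P1), each summand of $N(w)$ is at most $z(w)$, which proves the first part of (c).

For the rest, cut $U$ greedily into blocks. A block is the longest prefix of the remaining string that occurs in $w[1..t]$ or has an occurrence starting earlier in $U$, followed by one more character if any remains. Every block other than the last is leftmost in $U$ and does not occur in $w[1..t]$.

Consider these blocks at a fixed level $k$, and put $m=2^{k+1}$. Their lengths lie in $(m/4,m/2]$. At most eight of them have fewer than $m$ characters of $U$ on one side. Each of the others lies in more than $m/2$ intervals of $U$ of length $m$. In particular, $k+1\le h$ if there are any others.

Those intervals are leftmost in $U$, so they spell distinct strings, and none of these strings occurs in $w[1..t]$. Each interval contains at most three blocks of level $k$. The number of these other blocks is therefore at most six times the summand of $\nu_w(U,t)$ with index $k+1$.

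In total there are at most $6\nu_w(U,t)+8L+1\le6\nu_w(U,t)+9L$ blocks. Each block consists of at most two pieces, which proves (b). For $U=w$ and $t=0$, the last positions of the blocks form a parse with the empty dictionary. This proves the second part of (c).\qed
\end{proof}

\subsection{Running Time of a Trial}

Here $\widetilde\cO$ hides powers of $\log n$. By repeated doubling \cite{KMR72}, we compute in $\widetilde\cO(n)$ time the lexicographic ranks of all substrings of power-of-two length in $w$ and in its reverse. We also record the first occurrence of each such substring of $w$. This gives $N(w)$, the witnesses, and their three orders. Drawing a batch then takes $\widetilde\cO(n)$ time, with candidates represented by positions in $w$. The remaining steps are needed only when the candidates have total length at most $n$.

To trim a candidate, scan each half outward from the center. Each new character adds at most $L$ substrings of power-of-two length. Their ranks identify duplicates, and their first occurrences show whether they occur in $w[1..t]$. Trimming thus takes $\widetilde\cO(n)$ time in total.

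To find the blocks of a trimmed half $U$, use the suffix trees of $w$ and of $U$, with each node storing its leftmost occurrence. Walking down both trees finds the next block in time $\widetilde\cO(1)$ per character of that block.

Finally, build the generalized suffix tree of $w$ and all entries. Label each suffix of $w$ by its starting position and each suffix of an entry by the time of that entry. Store at each node the minimum label below it. The longest copyable interval starting at $p$ is found by walking down along $w[p..n]$ while this minimum is less than $p$. The greedy parse therefore takes $\widetilde\cO(n)$ time, and the same procedure computes $z(w)$. A trial takes $\widetilde\cO(Kn)$ time overall.

\end{document}
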